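# The twisted chiral anomaly of a spin-1/2 field for a general regulator, and the failure of the mode cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how smooth the regulator must be for the chiral anomaly with $Z_N$-twisted boundary conditions to equal the G-index density. On a closed manifold of even dimension $d\ge4$, the regulator $(1-D^2/\Lambda^2)_+^\delta$ with $\delta>0$ gives the fixed point term plus an explicit oscillating term of order $\Lambda^{d-2-\delta}$. The second term comes from geodesics that close up to the twist. Hence $\delta>d-2$ is sufficient, and this is optimal in every twisted sector. Every closed spin $Z_N$-manifold of dimension $4n$ has an invariant metric for which, with no gauge field, all $\delta\le d-2$ fail and the sharp mode cutoff diverges like $\Lambda^{d-2}$. A piecewise smooth regulator of compact support gives the anomaly on all backgrounds if and only if it is of class $C^{d-2}$.

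## 1 Introduction

In Fujikawa's approach [1] the fermionic measure is a product over the eigenmodes $\phi_j$ of the Dirac operator $D$. A chiral rotation with local parameter $\alpha(x)$ produces a Jacobian whose logarithm is proportional to $\sum_j\int\alpha\,\phi_j^\dagger\gamma_5\phi_j$. The definition of the measure suggests truncating this sum. In practice the truncation is replaced by a smooth factor $f(D^2/\Lambda^2)$, and the limit is found not to depend on $f$.

For $f(u)=e^{-u}$ the sum is a path integral of supersymmetric quantum mechanics [2]. Hatzinikitas [3] evaluated its worldline graphs with $Z_N$-twisted boundary conditions and obtained, up to normalization, the G-index density on the fixed point set. The rigorous form of this result is the local equivariant index theorem of Donnelly–Patodi, Gilkey and Kawasaki; see [4, 5]. Orbifold anomalies are treated further in [6, 7], and general smooth regulators in [8].

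Much less is known about regulators that are not smooth. The sharp cutoff underlies the finite-mode regularization of Andrianov and Bonora [9], but its expansion is in general valid only after Cesàro averaging [10]. In the untwisted case, Hörmander's estimates [11] show that averaging of any order greater than $d-1$ is enough.

Here we find the exact order, together with the term that spoils the anomaly below it. For $h\in Z_N$ and a smooth function $\alpha$ we study

$$
An^h_f(\Lambda)=\mathrm{Tr}\left(\gamma\,\alpha\,h\,f(D^2/\Lambda^2)\right),\qquad An^{\mathcal P}_f=\frac1N\sum_h An^h_f , \tag{1}
$$

where $\gamma$ is the $d$-dimensional $\gamma_5$ and $f(0)=1$. The trace in [3] is $An_f^{\mathcal P}$ with $f(u)=e^{-u}$ and $\alpha=1$. We call $f$ *admissible* in dimension $d$ if $An_f^h$ tends to the G-index density integrated against $\alpha$, for every closed background and all $h$ and $\alpha$. There are three results.

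1. For $f(u)=(1-u)_+^\delta$ with $\delta>0$, the G-index formula acquires a second term, which we compute (Theorem 1).
2. Every $f$ with $d-1$ suitably integrable derivatives is admissible (Theorem 2).
3. This amount of smoothness cannot be reduced, and the truncated mode sum need not converge even as a distribution (Theorem 3).

The method is the wave trace analysis of Duistermaat and Guillemin [12]. The treatment of closed geodesics of positive measure follows the scalar Weyl law of Gureev, Safarov and Vassiliev and of Petkov and Popov [13]. Holonomy appears in the trace formulas of [14], and twisted orbits in those of [15]. The heat kernel formula (2) below is used as an input. To our knowledge the second term of the anomaly, the threshold $d-2$ and the counterexamples are new.

## 2 The twisted sectors and the mode sum

Let $\mathcal M$ be a closed connected Riemannian spin manifold of even dimension $d\ge4$. The fermions are sections of $E=\mathcal S\otimes V$, where $\mathcal S$ is the spinor bundle and $V$ carries a unitary gauge field. The purely gravitational case is $V=\mathbb C$ with the trivial connection. Sections 2–4 apply equally to spin$^c$ structures.

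Clifford multiplication satisfies $c(v)^2=-|v|^2$, and $\gamma=i^{d/2}c(e_1)\cdots c(e_d)$. The operator $D=\sum c(e_j)\nabla_{e_j}$ obeys $[D,\alpha]=c(d\alpha)$, and $D^2-\nabla^*\nabla$ has order zero.

The group $Z_N$, $N\ge1$, acts effectively by orientation preserving isometries. We assume that the action lifts to $Z_N$ actions on the spin structure and on $V$, preserving the gauge field.

The local equivariant index theorem [4, Ch. 6], [5] states that $\mathrm{Tr}(\gamma\alpha he^{-\beta D^2})$ tends, as $\beta\to0$, to

$$
\mathcal A^h=(-i)^{d/2}\sum_m(2\pi)^{-m/2}\int_{\mathcal M_h^m}\alpha\;{\det}^{1/2}\!\left(\frac{R^T/2}{\sinh (R^T/2)}\right)\frac{\mathrm{tr}_V(he^{-F^V})}{\det^{1/2}(1-he^{-R^\perp})}. \tag{2}
$$

Here $\mathcal M_h^m$ is the $m$-dimensional part of the fixed point set $\mathcal M_h$. The curvatures $R^T$, $R^\perp$ and $F^V$ are those of its tangent bundle, its normal bundle and $V$. The sign on each component is fixed by the lift of $h$. A superscript $\mathcal P$ will always mean the average over $h$.

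Let $\lambda\ge0$ run over the distinct eigenvalues of $|D|$, with projections $\Pi_\lambda$. Then

$$
An_f^h(\Lambda)=\sum_\lambda a_\lambda f(\lambda^2/\Lambda^2),\qquad a_\lambda=\mathrm{Tr}(\gamma\alpha h\Pi_\lambda). \tag{3}
$$

Since $D$ anticommutes with $\gamma$ and commutes with $h$, cyclicity of the trace gives $\mathrm{Tr}(\gamma[D,\alpha]Dh\Pi_\lambda)=-2\lambda^2a_\lambda$. This is the familiar axial Ward identity for one level. For $\lambda>0$ it reads

$$
a_\lambda=\mathrm{Tr}(Bh\Pi_\lambda),\qquad B=-\tfrac12\gamma\,c(d\alpha)D^{-1}, \tag{4}
$$

where $D^{-1}$ is set to zero on the kernel. The operator $B$ is pseudodifferential of order $-1$. Its principal symbol at a unit vector $v$ is $b(v)=\frac1{2i}\gamma c(d\alpha)c(v)$.

The number of eigenvalues of $|D|$ in $[\Lambda,\Lambda+1]$, counted with multiplicity, is $O(\Lambda^{d-1})$ ([11]; for bundles see [14, 16]). Therefore

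$$
\sum_{\Lambda\le\lambda\le\Lambda+1}|a_\lambda|\le C(1+\Lambda)^{d-2}. \tag{5}
$$

We now describe the classical worldlines. Let $\Phi^t$ be the geodesic flow on the unit tangent bundle $S\mathcal M$. Let $dv$ be the product of the Riemannian volume and the standard measure on the unit spheres. A number $T\neq0$ is an *$h$-period* of $v$ if

$$
h_*\Phi^Tv=v . \tag{6}
$$

In that case parallel transport along the geodesic, followed by $h$, is a unitary map $H(v,T)$ of the fibre of $E$ at the base point.

Let $Y_v(t)$ be the matrix of normal Jacobi fields, in a parallel orthonormal frame, with $Y_v(0)=1$ and $\dot Y_v(0)=i$. It is invertible because $Y^\dagger\dot Y-\dot Y^\dagger Y=2i$ is conserved. Continuing the argument of its determinant from the value $0$ at $t=0$, we put

$$
\nu(v,T)=e^{-\frac i2\arg\det Y_v(T)},\qquad k(v,T)=\nu(v,T)\,\mathrm{tr}\big[\gamma\,c(d\alpha)\,c(v)\,H(v,T)\big]. \tag{7}
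$$

These weights define a complex measure $\mu^h$ on $(0,\infty)$:

$$
\int\psi\,d\mu^h=\int_{S\mathcal M}\ \sum_{T>0:\ h_*\Phi^Tv=v}\psi(T)\,k(v,T)\,dv . \tag{8}
$$

The times $t$ with $\Phi^tv\in Z_Nv$ form a subgroup of $\mathbb R$. Its positive elements are at least $\ell/N$, where $\ell>0$ is the shortest length of a closed geodesic. Hence $\mu^h$ is supported in $[\ell/N,\infty)$, and

$$
\int T^{-1-\delta}\,d|\mu^h|(T)<\infty\qquad(\delta>0). \tag{9}
$$

## 3 Propagators and closed worldlines

We need two properties of the real time propagator, one near $t=0$ and one away from it.

**Short times.** The first property is that

$$
w(t)=\sum_\lambda a_\lambda\cos t\lambda\quad\text{is smooth near }t=0,\qquad w(0)=\mathcal A^h . \tag{10}
$$

To prove it, consider the distributions in $t$

$$
W_z(t,q)=\frac{|t|\,(t^2-q)_+^{z-1/2}}{\Gamma(z+\frac12)},\qquad q\ge0,
$$

defined for all $z$ by analytic continuation. They satisfy

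$$
\int_0^\infty q^pW_z(t,q)\,dq=p!\,W_{z+p+1}(t,0),\qquad \int\frac{e^{-t^2/4\beta}}{\sqrt{4\pi\beta}}W_z(t,0)\,dt=\frac{(4\beta)^z}{\sqrt\pi}. \tag{11}
$$

Fix an integer $l$. By Hadamard's expansion [17, §17.4], [18], for small $|t|$ the kernel of $\cos t|D|$ is a finite sum

$$\sum_{j\ge0}u_j(x,y)\,W_{j-d/2}\big(t,\mathrm{dist}(x,y)^2\big)$$

with smooth $u_j$, plus a $C^l$ remainder. Up to a $C^l$ function, $w$ is thus a sum of integrals $\int U_j(x)W_{j-d/2}(t,q(x))\,dx$, where $U_j$ is smooth and $q(x)=\mathrm{dist}(h^{-1}x,x)^2$.

If $h=1$ then $q=0$. Otherwise only a small neighbourhood of $\mathcal M_h$ contributes, and by the Morse–Bott lemma $q=|y|^2$ in suitable normal variables $y$. The codimension is even. Integration over $\mathcal M_h$ and over the spheres $|y|^2=q$ therefore leaves $\int_0^\infty \tilde U_j(q)W_{j-d/2}(t,q)\,dq$, with $\tilde U_j$ smooth up to $q=0$.

We expand $\tilde U_j$ by Taylor's formula and use (11). A remainder of sufficiently high order contributes a $C^l$ function. For integers $z\ge0$, $W_z(t,0)$ is a multiple of $t^{2z}$. In all cases, then,

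$$
w(t)=\sum_{z=-d/2}^{-1}c_zW_z(t,0)+w_l(t),\qquad w_l\in C^l , \tag{12}
$$

on an interval independent of $l$.

Now pair $w$ with the Gaussian in (11). Since $w$ is tempered, times away from zero contribute $o(1)$, and

$$\mathrm{Tr}(\gamma\alpha he^{-\beta D^2})=\pi^{-1/2}\sum_{z<0}c_z(4\beta)^z+w_l(0)+o(1).$$

By (2), all $c_z$ vanish and $w_l(0)=\mathcal A^h$. As $l$ was arbitrary, (10) follows.

**Finite times.** Let $\psi\in C_c^\infty(\mathbb R\setminus0)$ and $\rho(s)=\frac1{2\pi}\int\psi(t)e^{its}dt$. The second property is that, as $\Lambda\to+\infty$,

$$
\sum_\lambda a_\lambda\,\rho(\Lambda-\lambda)=\frac{\Lambda^{d-2}}{2i(2\pi)^d}\int\left[\psi(T)e^{i\Lambda T}-\psi(-T)e^{-i\Lambda T}\right]d\mu^h(T)+o(\Lambda^{d-2}). \tag{13}
$$

No nondegeneracy of the closed geodesics is assumed.

By (4), the left side is $\frac1{2\pi}\int\psi(t)e^{i\Lambda t}\,\mathrm{Tr}(Bhe^{-it|D|})\,dt$, up to a rapidly decreasing zero mode term. The operator $Bhe^{-it|D|}$ is a Fourier integral operator associated with the homogeneous canonical transformation $\Psi^t=h_*\Phi^t$ [12, 14]. We localize it by partitions of unity in $t$ and on $S\mathcal M$, which we absorb in $\psi$ and $B$. A piece on which $\Psi^t$ has no fixed point has a smooth trace and is negligible.

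Near a fixed point there are coordinates in which $\Psi^t$ has a generating function $G(t,x,\eta)$, homogeneous of degree one in $\eta$ [17, §25.3]. This means

$$\Psi^t(\partial_\eta G,\eta)=(x,\partial_xG),\qquad \partial_tG=-|\partial_xG| .$$

Up to a smooth function, the localized kernel is

$$
(2\pi)^{-d}\int e^{i(G(t,x,\eta)-y\cdot\eta)}A(t,x,\eta)\,d\eta , \tag{14}
$$

where $A$ is a classical symbol of order $-1$ with leading part $A_0$.

At every fixed point, $G-x\cdot\eta$ vanishes by Euler's identity, and its $t$-derivative is negative. Locally we may therefore write

$$G-x\cdot\eta=-(t-\tau(x,\eta))\,\omega(t,x,\eta),$$

with $\tau$ homogeneous of degree zero and $\omega>0$ homogeneous of degree one.

Put $(x,\eta)=\Lambda\varrho\,v$ with $v\in S\mathcal M$, so that $dx\,d\eta=\Lambda^d\varrho^{d-1}d\varrho\,dv$. The total phase is $\Lambda\,[t-\varrho(t-\tau(v))\omega(t,v)]$. Small and large $\varrho$ are negligible, by integration by parts in $t$. In the variables $(t,\varrho)$ there is one stationary point, $t=\tau$, $\varrho=1/\omega$. Its Hessian has determinant $-\omega^2$ and signature zero. The piece therefore contributes

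$$
\frac{\Lambda^{d-2}}{(2\pi)^d}\int e^{i\Lambda\tau(v)}\psi(\tau(v))\,\mathrm{tr}A_0(\tau(v),v)\,\omega(\tau(v),v)^{1-d}\,dv+O(\Lambda^{d-3}). \tag{15}
$$

The integral over $\{d\tau\ne0\}$ tends to zero by the Riemann–Lebesgue lemma. At $t=\tau$ we have $d_{x,\eta}(G-x\cdot\eta)=\omega\,d\tau$. So the remaining set $Z=\{d\tau=0\}$ consists exactly of the vectors with an $h$-period in the chosen time interval. That period is $T=\tau(v)$, and $\omega=|\partial_xG|=1$ there.

The gradient of a smooth function vanishes almost everywhere on its zero set. Applied to the first derivatives of $\tau$, this shows that the Hessian of $\tau$ vanishes at almost every $v\in Z$. At such points (see Appendix A)

$$
A_0(T,v)=\nu(v,T)\,b(v)H(v,T),\qquad \nu(v,T)=\pm1 . \tag{16}
$$

Adding the pieces, we obtain

$$\frac{\Lambda^{d-2}}{2i(2\pi)^d}\int_{S\mathcal M}\sum_{T\ne0}\psi(T)e^{i\Lambda T}k(v,T)\,dv+o(\Lambda^{d-2}),$$

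where $T$ runs over the $h$-periods of $v$.

Finally, $T$ is an $h$-period of $v$ exactly when $-T$ is an $h$-period of $-v$. The path is the same, so $H(-v,-T)=H(v,T)$, while $Y_{-v}(-T)=\overline{Y_v(T)}$. Since $\nu$ is real almost everywhere, $k(-v,-T)=-k(v,T)$ almost everywhere. This gives (13).

## 4 Twisted chiral anomaly for a general regulator

Write $An^h_\delta$ for (1) with the Riesz regulator $f(u)=(1-u)_+^\delta$. The case $\delta=0$ is the truncated sum $\sum_{\lambda\le\Lambda}a_\lambda$.

Let $F(s)=(1-s^2)_+^\delta$ and $\hat F(\xi)=\int F(s)e^{i\xi s}ds$. Choose an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set

$$
F_L(\lambda)=\frac\Lambda{2\pi}\int\chi(t/L)\,\hat F(\Lambda t)\cos t\lambda\,dt . \tag{17}
$$

Fix $0<\epsilon<\ell/(2N)$ such that $w$ is smooth on $(-2\epsilon,2\epsilon)$. For $L\ge\epsilon$ we split

$$F(\lambda/\Lambda)=F_\epsilon(\lambda)+\big[F_L(\lambda)-F_\epsilon(\lambda)\big]+\big[F(\lambda/\Lambda)-F_L(\lambda)\big].$$

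*The first term.* By (10), $\sum a_\lambda F_\epsilon(\lambda)=\int F(s/\Lambda)g(s)\,ds$. Here $g(s)=\frac1{2\pi}\int\chi(t/\epsilon)w(t)e^{its}dt$ is a Schwartz function with integral $\mathcal A^h$. Since $|F(s)-1|\le Cs^2$, this term is $\mathcal A^h+O(\Lambda^{-2})$.

*The third term.* For every $l$, and for $\lambda\ge0$ and $\Lambda L\ge1$, we have (see Appendix B)

$$
|F(\lambda/\Lambda)-F_L(\lambda)|\le C_l(\Lambda L)^{-\delta}(1+L|\Lambda-\lambda|)^{-l}. \tag{18}
$$

By (5) this term contributes $O(L^{-\delta}\Lambda^{d-2-\delta})$, uniformly in $L\ge\epsilon$.

*The second term.* For fixed $L$, Appendix B also gives

$$
F_L(\lambda)-F_\epsilon(\lambda)=\Lambda^{-\delta}\rho(\Lambda-\lambda)+O\big(\Lambda^{-1-\delta}(1+|\Lambda-\lambda|)^{-l}\big), \tag{19}
$$

where $\rho$ corresponds to $\psi(t)=2^\delta\Gamma(1+\delta)(it)^{-1-\delta}[\chi(t/L)-\chi(t/\epsilon)]$. We apply (13), using $\psi(-T)=\overline{\psi(T)}$ and

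$$\mathrm{Im}\big[(iT)^{-1-\delta}e^{i\Lambda T}\big]=-T^{-1-\delta}\cos(\Lambda T-\pi\delta/2).$$

For $\delta>0$ we let $\Lambda\to\infty$ and then $L\to\infty$, which (9) allows. For $\delta=0$ we simply take $L=\epsilon$. This proves our first result.

**Theorem 1.** *For every $\delta>0$,*

$$
An^h_\delta(\Lambda)=\mathcal A^h+\Lambda^{d-2-\delta}\big(Q^h_\delta(\Lambda)+o(1)\big)+O(\Lambda^{-2}), \tag{20}
$$

*where $Q^h_\delta$ is the bounded function*

$$
Q^h_\delta(\Lambda)=-\frac{2^\delta\,\Gamma(1+\delta)}{(2\pi)^d}\int\frac{\cos(\Lambda T-\pi\delta/2)}{T^{1+\delta}}\,d\mu^h(T). \tag{21}
$$

*For the sharp cutoff, $An_0^h(\Lambda)=O(\Lambda^{d-2})$. The same statements hold with $\mathcal P$ in place of $h$.*

In particular the Riesz regulator is admissible for $\delta>d-2$. At $\delta=d-2$ the trace stays bounded. It converges to $\mathcal A^h$ if the vectors with an $h$-period have measure zero.

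Other regulators are treated by the classical device of superposing Riesz means [20]. Let $0<\delta\le d-2$, and let $\kappa$ be a complex measure on $(0,\infty)$ with

$$
f(u)=\int(1-u/s^2)_+^\delta\,d\kappa(s),\qquad \int d\kappa=1,\qquad\int(1+s)^d\,d|\kappa|<\infty . \tag{22}
$$

By Weyl's law, $f(D^2/\Lambda^2)$ is of trace class and $An^h_f(\Lambda)=\int An^h_\delta(\Lambda s)\,d\kappa(s)$. Theorem 1 gives $|An_\delta^h(\Lambda)|\le C(1+\Lambda)^{d-2-\delta}$ for all $\Lambda>0$. Dominated convergence then yields

$$
\frac{An^h_f(\Lambda)-\mathcal A^h}{\Lambda^{d-2-\delta}}=-\frac{2^\delta\Gamma(1+\delta)}{(2\pi)^d}\int\frac{K(\Lambda T)}{T^{1+\delta}}\,d\mu^h(T)+o(1), \tag{23}
$$

where

$$K(\xi)=\int s^{d-2-\delta}\cos(\xi s-\pi\delta/2)\,d\kappa(s).$$

**Theorem 2.** *If $f$ has the form (22) with $\delta=d-2$, and $K(\xi)\to0$ as $\xi\to+\infty$, then $f$ is admissible. In particular, let $f$ be continuous on $[0,\infty)$, with $f(0)=1$, $f(\infty)=0$ and $f^{(d-2)}$ locally absolutely continuous on $(0,\infty)$. Then $f$ is admissible provided that*

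$$
\int_0^\infty u^{d-2}(1+u)^{d/2}\,|f^{(d-1)}(u)|\,du<\infty . \tag{24}
$$

The first assertion follows from (23) and (9). For the second, note that

$$f(u)=\frac{(-1)^{d-1}}{(d-2)!}\int_0^\infty(1-u/y)_+^{d-2}\,y^{d-2}f^{(d-1)}(y)\,dy ,$$

because the two sides differ by a polynomial that vanishes at infinity. With $y=s^2$ this is (22) with an absolutely continuous $\kappa$, so $K\to0$ by the Riemann–Lebesgue lemma.

## 5 Backgrounds with a divergent mode sum

Fix a spin manifold $\mathcal M$ with a $Z_N$ action as in Section 2, and an element $h$. Suppose first that $d=4n$ and that there is no gauge field. We construct an invariant metric and an invariant function $\alpha$ such that both $\mu=\mu^h$ and $\mu=\mu^{\mathcal P}$ satisfy

$$
\mu(\{\pi\})\ne0,\qquad \int_{T\neq\pi}(\pi/T)^{1+\delta}\,d|\mu|\le\tfrac12|\mu(\{\pi\})|\quad\text{for }1\le\delta\le d-2. \tag{25}
$$

The trace in (7) vanishes unless the holonomy supplies the $d-2$ missing gamma matrices. A round sphere is therefore of no use, but complex projective space is.

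**The local model.** Give $\mathbb{CP}^{d/2}$ the Fubini–Study metric of holomorphic sectional curvature $4$, with complex structure $J$. Its geodesics are $[z\cos t+z'\sin t]$, with $z,z'$ orthonormal for the Hermitian product. They all close at $t=\pi$.

The vectors $v$ and $Jv$ are parallel along a geodesic. A constant vector Hermitian-orthogonal to $z$ and $z'$ is also parallel, and it returns with a minus sign because $z$ returns to $-z$.

Fix one geodesic $\mathcal C$, with velocity $v_*(t)$, and let $r$ be the distance from it. For small $R$ the tube $r\le R$ is diffeomorphic to $S^1\times B^{d-1}$. For either spin structure on the tube, a geodesic contained in it has holonomy

$$
H=\pm c(e_3)\cdots c(e_d),\qquad H^2=-1, \tag{26}
$$

in an orthonormal frame with $e_1=v$ and $e_2=Jv$. The second identity uses $d=4n$. Also

$$Y_v(t)=\mathrm{diag}\big(\cos2t+\tfrac i2\sin2t,\ e^{it},\dots,e^{it}\big),$$

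so $\nu(v,j\pi)=(-1)^{jd/2}$. From (7) and (26) we read off three facts.

- We have $k(v,\pi)=\pm(2i)^{d/2}\,d\alpha(Jv)$, with a locally constant sign.
- We have $k(-v,\pi)=k(v,\pi)$, since $c(-v)H^{-1}=c(v)H$.
- For even $j$, $k(v,j\pi)=0$. For odd $j$, $k(v,j\pi)=\pm k(v,\pi)$, with a sign that depends only on $j$.

Choose a real $\alpha$ supported in $r<R$ with $d\alpha(Jv_*)=1$ along $\mathcal C$. For $0<r_0<R$, let $O$ be the set of unit vectors whose geodesic stays in $r\le r_0$. It is a compact neighbourhood of $\{\pm v_*(t)\}$, and it shrinks to that set as $r_0\to0$.

We fix $r_0$ so small that $O=O^+\sqcup(-O^+)$, the geodesics of $O^+$ are homotopic to $\mathcal C$ in the tube, and $k(v,\pi)$ is close on $O^+$ to its nonzero constant value on $\mathcal C$. Then

$$I=\int_{O^+}k(v,\pi)\,dv\neq0 .$$

**The funnel.** Next we make the other geodesics escape. Write the metric on $0<r\le R$ as $dr^2+g_r$. Extend $g_r$ smoothly to all $r>0$, constant for $r\ge2R$. Choose $C_0>0$ with $\frac12\partial_rg_r>-C_0g_r$ for $r\ge r_0$.

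For $0<\sigma<R-r_0$, take a smooth function $\varphi(r)$ with $\varphi=0$ for $r\le r_0$, with $0\le\varphi'\le C_0$, and with $\varphi'=C_0$ for $r\ge r_0+\sigma$. Then $g^\sigma=dr^2+e^{2\varphi}g_r$ is a metric on $S^1\times\mathbb R^{d-1}$. A unit speed geodesic $(r(t),y(t))$ obeys $\ddot r=e^{2\varphi}(\varphi'g_r+\frac12\partial_rg_r)(\dot y,\dot y)$. Hence

$$
\ddot r\ge-C_0\ \text{ if } r\ge r_0,\qquad \ddot r>0\ \text{ if } r\ge r_0+\sigma\text{ and }\dot r=0. \tag{27}
$$

**Insertion in $\mathcal M$.** Let $\mathcal M'$ be the set on which $Z_N$ acts freely. It is connected, because the fixed point sets have codimension at least two. The spin manifold $\mathcal M'/Z_N$ therefore contains an embedded loop whose lifts join $x$ to $h^{-1}x$.

Identify a tubular neighbourhood of this loop with $S^1\times\mathbb R^{d-1}$, so that the loop becomes $\mathcal C$. For a large number $R_1$, take a metric equal to $g^\sigma$ on $r\le R_1$ and to the original metric outside $r\le R_1+1$. Pull this metric and $\alpha$ back to $\mathcal M$.

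The measure $\mu^{\mathcal P}$ is now (8) computed with all closed geodesics of the quotient. The measure $\mu^h$ is $N$ times the part that belongs to the sector $h$. The $j$-th iterate of a geodesic in $\pm O^+$ belongs to the sector $h^{\pm j}$.

Thus $O$ contributes only atoms at $j\pi$ with $j$ odd. Their masses are $\pm2I$ for $\mu^{\mathcal P}$. For $\mu^h$ they are $\pm Nn_jI$, where $n_j$ is the number of signs for which $h^{\pm j}=h$. We have $n_1\ge1$. We also have $n_j\le n_1$, because $n_j=2$ forces $h^2=1$. In both cases the atom at $\pi$ is nonzero and no other atom is larger. Moreover

$$\sum_{j=3,5,\dots}j^{-1-\delta}\le\frac{\pi^2}8-1<\frac14\qquad(\delta\ge1).$$

These atoms do not depend on $\sigma$ or $R_1$. The contribution of all other geodesics to $\int T^{-1-\delta}d|\mu|$ tends to zero as $\sigma\to0$ and $R_1\to\infty$, uniformly for $1\le\delta\le d-2$ (see Appendix C). This proves (25).

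If $d=4n+2$, the spin holonomy satisfies $H^2=+1$. We then couple to a $U(1)$ connection on the trivial line bundle which is flat on $r\le R$ and has holonomy $i$ around $\mathcal C$. This restores $H^2=-1$, and the argument is otherwise unchanged.

We call $f$ *piecewise smooth* if it is left continuous and smooth away from finitely many points, and all its derivatives have one-sided limits everywhere.

**Theorem 3.** *Let $\mathcal M$ be any closed connected spin manifold of dimension $d=4n$ with a $Z_N$ action as in Section 2, and let $h\in Z_N$. There are an invariant metric and an invariant smooth function $\alpha$ such that, with no gauge field,*

$$
0<\limsup_{\Lambda\to\infty}\ \frac{|An^h_\delta(\Lambda)-\mathcal A^h|}{\Lambda^{d-2-\delta}}<\infty\qquad\text{for all }0\le\delta\le d-2, \tag{28}
$$

*and likewise with $\mathcal P$ in place of $h$. For $d=4n+2\ge6$ the same holds with a topologically trivial $U(1)$ field. In every even dimension $d\ge4$:*

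*(a) The regulator $(1-u)_+^\delta$ is admissible if and only if $\delta>d-2$.*

*(b) A regulator of the form (22) with $\delta=d-2$ is admissible if and only if $K(\xi)\to0$ as $\xi\to+\infty$.*

*(c) A piecewise smooth regulator of compact support, continuous at $0$, is admissible if and only if it is of class $C^{d-2}$.*

*In each case every inadmissible regulator already fails on the background in (28).*

*Proof.* The upper bounds and the sufficiency statements are contained in Theorems 1 and 2. For the rest we use the background satisfying (25).

For $\delta>0$, by (21), the mean of $e^{-i\pi\Lambda}Q_\delta(\Lambda)$ over $[0,\Lambda_1]$ tends to a nonzero multiple of $\mu(\{\pi\})$ as $\Lambda_1\to\infty$. So $Q_\delta$ does not tend to zero, and (20) gives (28).

For $\delta=0$, suppose that $An_0=o(\Lambda^{d-2})$. Take $\psi\in C_c^\infty(0,\infty)$ with $\psi(\pi)=1$. Then

$$\sum a_\lambda\rho(\Lambda-\lambda)=\int_0^\infty An_0(s)\,\rho'(\Lambda-s)\,ds=o(\Lambda^{d-2}).$$

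By (13), $\int\psi(T)e^{i\Lambda T}d\mu\to0$. The same averaging gives $\mu(\{\pi\})=0$, a contradiction. This proves (28) and (a).

Now let $f$ have the form (22) with $1\le\delta\le d-2$. The function $K$ is bounded, so (25) and Fatou's lemma give

$$\limsup_{\Lambda\to\infty}\left|\int\frac{K(\Lambda T)}{T^{1+\delta}}\,d\mu\right|\ge\frac{|\mu(\{\pi\})|}{2\pi^{1+\delta}}\ \limsup_{\xi\to\infty}|K(\xi)| .$$

By (23), $An_f\to\mathcal A$ forces $K\to0$. This proves (b).

For (c), let $\delta\le d-2$ be the lowest order at which a derivative of $f$ jumps. Repeated integration by parts gives the representation (22) with

$$d\kappa=\frac{(-1)^{\delta+1}}{\delta!}\,y^\delta\,df^{(\delta)}(y),\qquad y=s^2 .$$

This measure is an absolutely continuous part plus finitely many nonzero atoms. If $\delta\ge1$, then $K$ is a nonzero finite trigonometric sum plus $o(1)$, so $f$ fails.

If $\delta=0$, set

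$$f^\sharp(u)=\int_0^1f(u/y)\,dy=\int(1-u/s^2)_+\,d\kappa(s).$$

Then $An_{f^\sharp}(\Lambda)=\int_0^1An_f(\Lambda\sqrt y)\,dy$. Convergence for $f$ would thus imply convergence for $f^\sharp$, which the case $\delta=1$ excludes. ∎

The function $\alpha$ constructed above vanishes near the fixed points of every $h\ne1$. In those sectors $\mathcal A^h=0$, so the mode sum diverges in a region where the G-index density is zero.

**A weak field on projective space.** The same failure occurs for the unmodified Fubini–Study metric. Take $\mathbb{CP}^{d/2}$ with its canonical spin$^c$ structure, $N=1$, and $\alpha$ as above. Replace $\nabla$ by $\nabla-i\varepsilon\,d\alpha\circ J$.

This multiplies $H(v,\pi)$ by $e^{i\varepsilon X(v)}$, where $X(v)=\int_0^\pi d\alpha(J\Phi^tv)\,dt$. The function $X$ is odd and flow invariant, and $X(v_*)=\pi$. Up to a nonzero constant, $\mu(\{\pi\})$ equals

$$\int d\alpha(Jv)\,e^{i\varepsilon X}dv=\frac i\pi\int X\sin(\varepsilon X)\,dv .$$

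This is nonzero whenever $0<|\varepsilon|\max|X|<\pi$. The proof of (28) used only $\mu(\{\pi\})\neq0$. So (28) holds on $\mathbb{CP}^{d/2}$ in an arbitrarily weak additional $U(1)$ field.

## 6 Conclusions

The twisted chiral anomaly receives contributions from two kinds of worldline. Constant worldlines on the fixed point set give the G-index density, as in [3]. Geodesics that close up to the twist give the term (21). The heat regulator suppresses the second kind, whereas a jump in the $\delta$-th derivative of the regulator allows it to appear at order $\Lambda^{d-2-\delta}$.

Replacing the mode cutoff by a smooth one is therefore a real assumption in curved space. In four dimensions, a piecewise smooth cutoff of compact support must be $C^2$, and the truncated Jacobian can diverge quadratically. The integrated anomaly is unaffected, since (4) vanishes for constant $\alpha$.

The threshold found here is the one valid for all backgrounds. We have not determined the threshold for a generic metric or for a flat torus, where it may be lower. Nor have we characterized admissibility outside the classes of Theorem 3.

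## 7 Appendix

**A. Proof of (16).** Let $v=(x_0,\eta_0)\in Z$ be a point at which the Hessian of $\tau$ vanishes, and let $T=\tau(v)$. Then $G(T,x,\eta)-x\cdot\eta$ vanishes to third order at $v$, so $d\Psi^T=1$ there. The Jacobi field with initial data $(e,ie)$ thus has the value $h_*^{-1}e$ at time $T$. It follows that $Y_v(T)\in SO(d-1)$ and $\nu=\pm1$.

We find $A_0$ by applying the operator to a wave packet $u_\Lambda=e^{i\Lambda\vartheta}s$. Here $s$ is a section supported near $x_0$. At $x_0$ we require $\vartheta=0$ and $d\vartheta=\eta_0$, and the covariant Hessian of $\vartheta$ is $i$ times the metric.

Put $x=x_0+\Lambda^{-1/2}x'$ and $\eta=\Lambda\eta_0+\Lambda^{1/2}\eta'$ in (14). The Fourier transform of the packet decreases rapidly in $\eta'$, and $G-x\cdot\eta=O(\Lambda^{-1/2})$ for bounded $(x',\eta')$. Locally uniformly in $x'$, the image of the packet is therefore

$$\Lambda^{-1}\big(A_0(T,v)u_\Lambda+o(1)\big).$$

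On the other hand, the Gaussian beam construction [19] gives

$$e^{-it|D|}u_\Lambda=(\det Y_v(t))^{-1/2}\,e^{i\Lambda\vartheta_t}s_t+O(\Lambda^{-1/2}\|u_\Lambda\|)\quad\text{in }L^2 .$$

At the moving centre, $\vartheta_t=0$ and $d\vartheta_t=\Phi^tv$. The complex tangent plane to the graph of $d\vartheta_t$ is transported by $d\Phi^t$. The central value of $s_t$ is the parallel transport of $s(x_0)$. Indeed, $D^2-\nabla^*\nabla$ has order zero, so the leading amplitude is annihilated by $\nabla_t+\frac12\mathrm{tr}(\dot YY^{-1})$.

Since $d\Psi^T=1$, the map $h$ carries $\vartheta_T$ to a function with the same 2-jet as $\vartheta$ at $x_0$. To leading order, then, $he^{-iT|D|}u_\Lambda=\nu Hu_\Lambda$. The operator $B$ multiplies this by $\Lambda^{-1}b(v)$. Comparing the two evaluations gives (16).

**B. Proof of (18) and (19).** Choose a smooth $\theta$ with $\theta(s)+\theta(-s)=1$ and $\theta(s)=0$ for $s\le-\frac12$. Then

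$$\hat F(\xi)=e^{i\xi}p(\xi)+e^{-i\xi}p(-\xi),\qquad p(\xi)=\int_0^{3/2}e^{-i\xi y}\,y^\delta(2-y)^\delta\,\theta(1-y)\,dy .$$

By the standard endpoint expansion, $p$ is a symbol of order $-1-\delta$. For $|\xi|\ge1$ it differs from $2^\delta\Gamma(1+\delta)(i\xi)^{-1-\delta}$ by a symbol of order $-2-\delta$.

After the substitution $t=Ls$,

$$F(\lambda/\Lambda)-F_L(\lambda)=\sum_\pm\frac{1}{2\pi}\int\Lambda L\,(1-\chi(s))\,p(\Lambda Ls)\,e^{isL(\Lambda\pm\lambda)}\,ds .$$

The $j$-th derivative of the amplitude is supported in $|s|\ge1$ and is $O((\Lambda L)^{-\delta}|s|^{-1-\delta-j})$. Integration by parts gives (18), except when $\delta=0$ and $L|\Lambda-\lambda|\le1$. In that case (18) holds because $F_L$ is the convolution of the bounded function $F(\cdot/\Lambda)$ with a kernel of fixed $L^1$ norm.

For (19) we use the same decomposition of $\hat F$ with the compactly supported factor $\chi(t/L)-\chi(t/\epsilon)$. The leading part of $p$, in the term with $\Lambda-\lambda$, gives $\Lambda^{-\delta}\rho(\Lambda-\lambda)$. After integration by parts, the rest of $p$ and the term with $\Lambda+\lambda$ fall within the stated error.

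**C. The remaining geodesics of Section 5.** Only vectors based in $r\le R$ enter (8). The volume of this region and the function $|d\alpha|$ are bounded uniformly in $\sigma$ and $R_1$, and so is $|k|$. The periods of a vector in the quotient are the multiples of its least period. The closed geodesics not accounted for by $O$ are of two kinds.

A geodesic that reaches $r=R_1$ has least period at least $R_1-R$. For $\delta\ge1$, these geodesics contribute $O(R_1^{-2})$ to $\int T^{-1-\delta}d|\mu|$.

A geodesic that does not reach $r=R_1$ stays in $r\le r_0+\sigma$, by (27) applied at the maximum of $r$. The metrics $g^\sigma$ are uniformly equivalent and uniformly bounded in $C^1$ on $r\le R$. Their Christoffel symbols are thus uniformly bounded in a fixed atlas, and the lengths of these closed geodesics have a positive lower bound independent of $\sigma$. It remains to show that the measure of their tangent vectors tends to zero with $\sigma$.

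The vectors based in $r_0\le r\le r_0+\sigma$ have measure $O(\sigma)$. Now let $v\notin O$ be based in $r<r_0$, where the metric does not depend on $\sigma$. The Fubini–Study geodesics that are somewhere tangent to $r=r_0$ sweep out a set of dimension at most $2d-2$ in the unit tangent bundle, which has dimension $2d-1$.

So for almost every such $v$, the geodesic first meets $r=r_0$ with a radial speed $\dot r_0>0$ independent of $\sigma$. By (27), $\dot r^2\ge\dot r_0^2-2C_0(r-r_0)$ as long as $r$ increases. Once $2C_0\sigma<\dot r_0^2$, the geodesic passes beyond $r_0+\sigma$ and is not of the second kind. Dominated convergence completes the proof.
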